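\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage{physics}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exponentially smaller quantum reservoirs through feedback with weak measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum reservoir computing (QRC) uses a driven quantum system as a processor of time series. Simulations of small ensemble reservoirs suggest that combining weak measurements with feedback improves on either ingredient alone. Here, we prove that the improvement can be exponential. We construct a reservoir of $\frac12\log_2L+O(1)$ qubits that stores $L$ bits and processes them nonlinearly in real time, using linear feedback, a linear readout, and an ensemble of $\mathrm{poly}(L)$ copies. On two explicit tasks, every feedback-free reservoir with a linear readout needs $\Omega(L)$ qubits, even with an infinite ensemble. The conventional feedback protocol, which reinitializes the reservoir, needs $\Omega(L/\log L)$ qubits with a polynomial ensemble. On one of the tasks, the feedback-free bound extends to arbitrary readouts of doubly exponentially many copies. For polynomial ensembles, our qubit number is optimal up to an additive $O(\log\log L)$. The proof includes measurement back-action, statistical errors, and depolarizing noise of rate up to $1/L$, and shows that feedback prevents these errors from accumulating. This noise tolerance is optimal up to logarithmic factors.
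\end{abstract}

\maketitle

\section{\label{sec:introduction}INTRODUCTION}
Learning from sequential data requires a model that both remembers its inputs and combines them nonlinearly. Reservoir computing (RC) obtains these abilities from a fixed dynamical system and trains only a readout~\cite{jaeger2004,maass2002}. In quantum reservoir computing (QRC), this system is a register of $N$ qubits, whose density matrix supplies $4^N-1$ reservoir nodes~\cite{fujii2017}. The exponential number of nodes is the principal motivation for QRC. However, a node is useful only if its content can be resolved by measurement and combined with that of other nodes, and enlarging a reservoir can even reduce the number of resolvable features~\cite{kim2026}.

Access to the nodes depends on the measurement protocol. The restarting protocol (RSP) replays the input sequence for every output. The online protocol (OLP) monitors an ensemble by weak measurements~\cite{mujal2023}. The feedback protocol (FBP) measures projectively, reinitializes the qubits, and passes the estimated expectation values to the next step~\cite{kobayashi2024}. Monomi, Setoyama, and Hasegawa combined weak measurements with feedback~\cite{monomi2025}. In six-qubit simulations, their protocol outperformed both OLP and FBP, and they showed analytically that feedback rotations add nonlinear terms to the nodes. They also found that statistical errors and depolarizing noise accumulate in the loop. Their results leave open how large the gain can be, whether a better-designed OLP or FBP could match it, and whether the accumulation of errors is inevitable.

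Subsequent theory has addressed related questions. Gonon, Mart\'inez-Pe\~na, and Ortega proved universality with error bounds for FBP-type networks, using one circuit for each state variable~\cite{gonon2025}. Separation and universality results have been reported for delayed feedback through optical modes, whose Hilbert space is infinite dimensional~\cite{soh2026,ehlers2026}. Stability criteria are available for monitored reservoirs~\cite{morgui2026}, and reservoirs have been designed to keep different delays statistically distinguishable~\cite{wang2026}. Baumann, Stein, and Linnhoff-Popien bounded the memory time of feedback-free reservoirs under local depolarizing noise and asked what limits memory when feedback is allowed~\cite{baumann2026}. Much earlier, Lloyd and Slotine showed that weak measurements with feedback give an ensemble effectively nonlinear dynamics~\cite{lloyd2000}. To our knowledge, no previous work proves a separation in qubit number between the combined protocol and all OLP and FBP reservoirs.

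In this study, we prove an exponential separation from both. We construct an $N$-qubit reservoir that operates a self-refreshing memory of $\Theta(4^N)$ bits with a constant number of feedback signals. Quantum coherence records the age of each stored bit, while the sinusoidal response of the feedback rotations removes errors. We then derive lower bounds that hold for every choice of dynamics in the competing protocols (Table~\ref{tab:summary}). These bounds also show that our construction is nearly optimal in both size and noise tolerance. All results are analytical.

\begin{table}[b]
\caption{\label{tab:summary}Qubits per copy for accuracy $C\geq1/2$ on the tasks of Sec.~\ref{sec:evaluation}, with an $L$-bit key and $\mathrm{poly}(L)$ copies. The second row refers to the matching task, and the others to both tasks.}
\begin{ruledtabular}
\begin{tabular}{ll}
Protocol & Number of qubits $N$\\
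\colrule
RSP/OLP, linear readout & $\geq L/2-1$\\
RSP/OLP, any readout & $\geq L/4-O(\log L)$\\
FBP & $\Omega(L/\log L)$\\
Projective, state retained & $\geq\log_2L-O(\log\log L)$\\
General feedback & $\geq\frac12\log_2L-O(\log\log L)$\\
Present construction & $\frac12\log_2L+O(1)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec:methods}METHODS}
\subsection{\label{sec:model}Model architecture}
We consider an ensemble of $M$ copies of an $N$-qubit system, where $M$ corresponds to $N_{\mathrm{meas}}$ in Ref.~\cite{monomi2025}. Each copy is divided into work qubits and memory qubits. Inputs take values in the alphabet $\{0,1,\mathsf S,\mathsf E\}$, where $\mathsf S$ starts a trial and $\mathsf E$ ends a word. At the $k$-th step, every copy passes through the five stages introduced in Ref.~\cite{monomi2025}, with our own choice of gates:
\begin{enumerate}
\item Initialization: The work qubits are reset to $\ket0$.
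\item Input encoding: The symbol $s_k$ is loaded as a basis state of two work qubits.
\item Feedback: Selected work qubits are rotated by $\mathrm{RY}(a_iz^i_{k-1})$. Here, $\mathrm{RY}(\theta)=e^{-i\theta Y/2}$, the gains $a_i$ are fixed, and $\mathbf z_{k-1}$ contains the averaged measurement results of the preceding step.
\item Evolution: A fixed unitary $U_{\mathrm{res}}$ is applied. Each copy then independently undergoes the noise
\begin{equation}
\label{eq:noise}
\rho\to(1-\gamma)\rho+\gamma\frac{I}{2^N}.
\end{equation}
\item Weak measurements: Every qubit is measured in the $z$ direction with the same strength $g$, giving $\mathbf z_k$.
\end{enumerate}
The output is $\bar y_k=\mathbf w^\top\mathbf z_k+b$. The classical controller is linear and stores nothing beyond $\mathbf z_{k-1}$.

\subsection{Weak measurements}
We use the Gaussian measurement of Ref.~\cite{mujal2023}. A pointer reading $o\in\mathbb R$ corresponds to the Kraus operator
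\begin{equation}
\label{eq:kraus}
\Gamma(o)=(2\pi)^{-1/4}\exp[-(o-gZ)^2/4].
\end{equation}
The reading is distributed as $g$ times a projective outcome $\pm1$, plus an independent standard normal variable. We define $z^i_k$ as the ensemble average of $o/g$ for qubit $i$. Averaging over $o$ gives a phase flip of probability $(1-e^{-g^2/2})/2$, a channel within $g^2/2$ of the identity in diamond norm.

Feedback correlates the copies. Nevertheless, an initial product state remains a product state when conditioned on the complete record of readings. We work with these conditional states and make no mean-field approximation.

\subsection{Reference protocols}
For the lower bounds, we allow much more freedom. A \emph{general feedback protocol} starts from $M$ independent, identical copies. At each step, all copies undergo the same channel, which may depend arbitrarily on $k$, $s_k$, and $\mathbf z_{k-1}$. They then undergo the same measurement. The signal $\mathbf z_k$ may be any permutation-symmetric function of the $M$ outcomes, and $\bar y_k$ may be any function of $\mathbf z_k$. No other classical memory is available.

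We distinguish three subclasses. In a \emph{feedback-free protocol}, the channel does not depend on $\mathbf z_{k-1}$. This covers OLP, and it covers RSP by making the intermediate measurements trivial. In \emph{FBP}, the copies are reinitialized at every step, and only $N$ ensemble averages of $\pm1$ outcomes are passed on. In a \emph{projective protocol}, each copy is measured completely in a fixed basis, but the resulting state is retained.

\section{\label{sec:evaluation}PERFORMANCE EVALUATION}
In this section, we state what the reservoir can compute and compare it with the reference protocols. The construction is analyzed in Sec.~\ref{sec:analysis}, and the lower bounds are derived in the Appendix.

Our targets are generated by \emph{delay-line machines}. Such a machine has $r$ control bits $\mathbf c_k\in\{\pm1\}^r$ and writes one bit $x_k\in\{\pm1\}$ into a delay line at each step:
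\begin{equation}
\label{eq:machine}
(\mathbf c_k,x_k)=F(s_k,\mathbf c_{k-1},x_{k-1-L}),\qquad y_k=c_k^1.
\end{equation}
The function $F$ is arbitrary. We call an input sequence $s_1,\dots,s_T$ \emph{self-starting} if $F(s_1,\cdot,\cdot)$ is constant and $F(s_k,\mathbf c_{k-1},\cdot)$ is constant for $2\leq k\leq L+1$. The targets then do not depend on the initial contents of the machine.

\begin{theorem}
\label{thm:main}
Fix $r\geq1$ and $0<\delta\leq1/[8(r+1)]$. There is a constant $\alpha=\alpha(r,\delta)$ such that the following holds for all sufficiently large $L$, all $F$, and all $0\leq\gamma\leq1/L$. There is a reservoir of the form in Sec.~\ref{sec:model}, with $r+1$ feedback signals and
\begin{equation}
\label{eq:N}
N=\left\lceil\tfrac12\log_2[L\ln(8/\delta)]\right\rceil+2r+9
\end{equation}
qubits, that emulates Eq.~\eqref{eq:machine} in the following sense. Let $0<\eta<1$ and
\begin{equation}
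\label{eq:M}
M\geq\alpha L^{9/2}\ln(2T/\eta).
\end{equation}
Start from any product state of the copies and any feedback values. After a washout of $O(L\log L)$ arbitrary inputs, apply any self-starting sequence of length $T$. Then
\begin{equation}
\label{eq:guarantee}
\Pr\Big[\max_{1\leq k\leq T}\abs{\bar y_k-y_k}\leq\delta\Big]\geq1-\eta,
\end{equation}
and $\mathbb E(\bar y_k-y_k)^2\leq\delta^2/2+4\eta$ for every $1\leq k\leq T$.
\end{theorem}

The ensemble size grows only logarithmically with the running time. Moreover, since the conditional state is always a product state, the theorem applies anew to every trial in an indefinitely long input stream.

\subsection{Case with linear readout}
We consider two tasks in which a uniformly random key $u\in\{0,1\}^L$ is followed by $K$ words of $L$ bits each:
\begin{equation}
\mathsf S\,u\,\mathsf E\,v^{(1)}\,\mathsf E\cdots v^{(K)}\,\mathsf E.
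\end{equation}
One symbol arrives per step, and the target $y$ is evaluated at the last step. As in Ref.~\cite{monomi2025}, accuracy is measured by
\begin{equation}
C=\frac{\mathrm{cov}^2(y,\bar y)}{\sigma^2(y)\sigma^2(\bar y)},
\end{equation}
where the averages run over inputs and measurement outcomes.

In the \emph{inner-product task}, $K=1$, the word $v$ is uniformly random, and $y=(-1)^{\sum_iu_iv_i}$. In the \emph{matching task}, $y=1$ if the key occurs among the words, and $y=-1$ otherwise. For this task, $K=2^{L-1}$, and the words are $(a,f(a))$ for all $a\in\{0,1\}^{L-1}$ in lexicographic order, where $f$ is a uniformly random Boolean function. In both tasks, the words are independent of the key.

Both targets have the form of Eq.~\eqref{eq:machine} with $r=3$. The symbol $\mathsf S$ puts the machine in a loading state, in which it writes the input bits and ignores the output of the line. The trials are therefore self-starting. After the first $\mathsf E$, the machine recirculates the key by setting $x_k=x_{k-1-L}$. Each word with its separator takes $L+1$ steps, so $u_i$ emerges exactly when the $i$-th bit of a word arrives. The remaining control states are ``even'' and ``odd'' for the first task, and ``equal so far,'' ``different,'' and ``found'' for the second.

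We apply Theorem~\ref{thm:main} with $\eta=\delta^2/8$. Since $\sigma^2(y)\geq1/2$ and $C\geq1-\mathbb E(\bar y-y)^2/\sigma^2(y)$, we obtain
\begin{equation}
C\geq1-2\delta^2,\qquad N=\tfrac12\log_2L+O(1).
\end{equation}
An ensemble of size $O(L^{9/2}\log L)$ suffices for the inner-product task, and $O(L^{11/2})$ for the matching task. In contrast, the reference protocols obey the following bounds, even without noise.

\begin{theorem}
\label{thm:rank}
On either task, $C\leq2^{1-L}R$, where
\begin{equation}
\label{eq:R}
R=\begin{cases}
4^{qN}&\text{feedback-free},\\
(M+1)^N&\text{FBP},\\
(M+1)^{2^N}&\text{projective},\\
(M+1)^{4^N}&\text{general feedback}.
\end{cases}
\end{equation}
The first case assumes a polynomial readout of degree $q$ in the ensemble averages and holds for every $M$, including $M\to\infty$. The other cases allow any readout.
\end{theorem}

Accuracy $C\geq1/2$ requires $R\geq2^{L-2}$, which gives the corresponding rows of Table~\ref{tab:summary}. At the values of $N$ and $M$ used by our reservoir, FBP and feedback-free protocols with linear readouts reach only $C\leq2^{-L+O(\log^2L)}$. Retaining the state after a projective measurement still requires asymptotically at least twice as many qubits as our reservoir. The last case shows that the coefficient $1/2$ in Eq.~\eqref{eq:N} is optimal.

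\subsection{Case with arbitrary readout}
One might expect that a nonlinear output layer could replace the nonlinearity supplied by feedback. The matching task shows that it cannot.

\begin{theorem}
\label{thm:any}
Consider a feedback-free protocol whose output is obtained by an arbitrary joint measurement of all $M$ copies at the last step. On the matching task, with $K=2^{L-1}$,
\begin{equation}
\label{eq:any}
C\leq\frac{1+4^N\sqrt{2\ln(3M\sqrt K)}}{\sqrt K}.
\end{equation}
\end{theorem}

Thus $C\geq1/2$ requires $N\geq\frac14[L-\log_2(L+\ln M)]-O(1)$. Even $M=2^{2^{L/2}}$ copies leave $N\geq L/8-O(1)$.

\subsection{Case with quantum noise}
Finally, we ask whether the condition $\gamma\leq1/L$ can be relaxed.

\begin{theorem}
\label{thm:noise}
Consider a feedback protocol with arbitrary channels, the noise in Eq.~\eqref{eq:noise}, and the signal $\mathbf z_k$ obtained from Eq.~\eqref{eq:kraus}. Suppose that it has received a uniformly random $L$-bit key $u$ and that all later inputs are fixed. Let $\mathcal Y$ be any record of outputs produced more than $t$ steps later. Its mutual information with the key satisfies
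\begin{equation}
\label{eq:info}
I(u:\mathcal Y)\leq tN\log_2(M+1)+LM(1-\gamma)^t.
\end{equation}
Without feedback, the first term is absent.
\end{theorem}

Consider the machine that recirculates the key and outputs the circulating bit. If the key can be recovered from $\mathcal Y$ with probability $3/4$, Fano's inequality gives $I(u:\mathcal Y)\geq3L/4-1$. For $t=\lceil\gamma^{-1}\ln(4M)\rceil$, the second term in Eq.~\eqref{eq:info} is at most $L/4$. Retaining the key for this long therefore requires
\begin{equation}
L=O\big(N\log^2(M+1)/\gamma\big).
\end{equation}
For $N=O(\log L)$ and polynomial $M$, this means $\gamma=O(L^{-1}\log^3L)$, so the noise condition in Theorem~\ref{thm:main} is optimal up to logarithmic factors. At $\gamma=1/L$, a feedback-free reservoir of any size loses the key within $O(L\log M)$ steps. Our reservoir retains it for $\exp[\Omega(M/L^{9/2})]$ steps.

\section{\label{sec:analysis}ANALYSIS OF THE EFFECTS OF FEEDBACK}
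We now prove Theorem~\ref{thm:main}. Each copy holds one data bit together with a quantum clock that records its age. At every step, a small fraction of the copies take up the new bit and restart their clocks. A single observable then selects, on average, the bit written $L$ steps earlier.

Let $n=\lceil\frac12\log_2[L\ln(8/\delta)]\rceil$, and set
\begin{equation}
\label{eq:parameters}
\begin{gathered}
Q=4^n,\qquad d=2^{n+1},\qquad p=1/L,\\
\lambda=(1-p)(1-\gamma),\qquad\nu=\frac{\delta}{2^{13}L^2},\\
g^2=\frac{\nu}{2N},\qquad k_0=L\lceil32\ln(512L/\delta)\rceil.
\end{gathered}
\end{equation}
The washout starts at time $-k_0$. Since $d=O(\sqrt L)$, we may take $L$ large enough that $d\leq L/8$ and $1/L\leq\delta/4$. We then have
\begin{equation}
\label{eq:lambda}
Q>L,\qquad\lambda^L\geq\frac1{16},\qquad\lambda^Q\leq e^{-Q/L}\leq\frac\delta8.
\end{equation}

\subsection{Construction of the reservoir}
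The memory consists of a data qubit, a flag qubit, and a clock of $n+1$ qubits. The work register consists of two input qubits, $r+1$ feedback qubits, $r+1$ result qubits, and two auxiliary qubits. The total is $n+2r+9$, as in Eq.~\eqref{eq:N}.

With $\omega=e^{2\pi i/Q}$ and $0\leq j<2^n$, define the diagonal clock unitary by
\begin{equation}
U_{\mathrm c}\ket{0,j}=\omega^{j}\ket{0,j},\qquad
U_{\mathrm c}\ket{1,j}=\omega^{-2^nj}\ket{1,j}.
\end{equation}
Let $\ket{\psi_t}=U_{\mathrm c}^t\ket+^{\otimes(n+1)}$ and
\begin{equation}
O_L=U_{\mathrm c}^{L}\big(X\otimes\dyad{+}^{\otimes n}\big)U_{\mathrm c}^{-L}.
\end{equation}
As $j$ and $l$ range over $0,\dots,2^n-1$, the integer $j+2^nl$ takes every value from $0$ to $Q-1$ once. Therefore,
\begin{align}
\label{eq:clock}
\ev{O_L}{\psi_t}&=\mathrm{Re}\,\frac1Q\sum_{j,l}\omega^{(j+2^nl)(t-L)}\nonumber\\
&=\begin{cases}1&t\equiv L\pmod Q,\\0&\text{otherwise}.\end{cases}
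\end{align}
The coherences of $n+1$ qubits thus resolve $4^n$ ages. Obtaining quadratically many differences from two sets of frequencies is the principle of nested sensor arrays~\cite{pal2010}.

To restart the clock with only a constant number of fresh qubits, we let it count down. Relabel its computational basis as $\ket0,\dots,\ket{d-1}$, and define Kraus operators on the flag and clock:
\begin{equation}
\label{eq:A}
\begin{aligned}
A_0&=\sqrt{1-p}\,\dyad0\otimes U_{\mathrm c},\\
A_1&=\sqrt p\,\dyad{1}{0}\otimes I,\\
A_2&=\dyad1\otimes\textstyle\sum_{j\geq1}\dyad{j-1}{j},\\
A_3&=\dyad{0}{1}\otimes\dyad{\psi_0}{0}.
\end{aligned}
\end{equation}
They satisfy $\sum_iA_i^\dagger A_i=I$. Let $W$ be a unitary that applies the isometry $\sum_iA_i\otimes\ket i$, with $i$ recorded in the auxiliary qubits, and then swaps the data qubit with the last result qubit if $i=3$.

Next, we make the age-selective observable accessible to a single-qubit measurement. The flag--clock operator $G=\dyad0\otimes O_L$ has eigenvalues $1,-1,0$, with projectors $\Pi_+,\Pi_-,\Pi_0$. Define
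\begin{equation}
V=I\otimes\Pi_++X\otimes\Pi_-+\mathcal H\otimes\Pi_0,
\end{equation}
where the first factor acts on the data qubit and $\mathcal H$ is the Hadamard gate. Then $V=V^\dagger=V^{-1}$, and
\begin{equation}
B=V(Z\otimes I)V=Z\otimes G+X\otimes\Pi_0
\end{equation}
has operator norm one.

The reservoir unitary is $U_{\mathrm{res}}=VWVU_F$. The gate $U_F$ applies Hadamard gates to the feedback qubits and then reversibly computes $F$, with arguments given by the input and feedback qubits, into the result qubits. Bit values $\pm1$ are identified with eigenvalues of $Z$. We denote the signal of the data qubit by $z^0_k$ and those of the first $r$ result qubits by $z^1_k,\dots,z^r_k$. These are fed back as the line and control arguments of $F$, respectively, with gains
\begin{equation}
\label{eq:gains}
a_0=\frac{\pi}{2\kappa},\qquad a_1=\dots=a_r=\frac\pi2,
\end{equation}
where $\kappa$ is defined in Eq.~\eqref{eq:kappa} below. The output is $\bar y_k=z^1_k$.

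From now on, we write the physical memory state as $V\rho V$, so that measuring the data qubit measures $B$ in the state $\rho$. After $U_F$, the last result qubit is uncorrelated with the memory. Its reduced state is diagonal, because different values of $F$ arise from orthogonal basis states of the arguments. We write this state as $(I+\beta_kZ)/2$, where $\beta_k\in[-1,1]$ is determined by $s_k$ and $\mathbf z_{k-1}$. Before the measurement, the memory has therefore undergone the channel $\Psi_{\beta_k}$, with
\begin{align}
\label{eq:Psi}
\Psi_\beta(\rho)={}&(1-\gamma)\sum_{i=0}^2A_i\rho A_i^\dagger+\gamma\,\mathrm{Tr}[\rho]\frac{I}{4d}\nonumber\\
&+(1-\gamma)\frac{I+\beta Z}2\otimes A_3\mathrm{Tr}_{\mathrm{data}}[\rho]A_3^\dagger.
\end{align}

\subsection{Memory stored in coherence}
Under Eq.~\eqref{eq:Psi}, the flag and clock evolve by a channel that is independent of $\beta$ and of the data. Let $\tau$ be a stationary state of this channel, and let $P_{fj}$ be its population at flag value $f$ and clock value $j$. We define
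\begin{equation}
\label{eq:kappa}
\kappa=(1-\gamma)P_{10}\lambda^L.
\end{equation}
We first study a reference trajectory without back-action,
\begin{equation}
\label{eq:reference}
\rho^*_{-k_0}=\frac I2\otimes\tau,\qquad\rho^*_k=\Psi_{\beta_k}(\rho^*_{k-1}),
\end{equation}
with the convention $\beta_k=0$ for $k\leq-k_0$.

\begin{lemma}
\label{lem:signal}
We have $\kappa\geq1/(32L)$. For every sequence $\beta_k\in[-1,1]$,
\begin{equation}
\abs{\mathrm{Tr}[B\rho^*_k]-\kappa\beta_{k-L}}\leq\kappa\delta/4.
\end{equation}
\end{lemma}

\begin{proof}
With $P_{1d}=0$, stationarity gives
\begin{equation}
P_{1j}=(1-\gamma)(P_{1,j+1}+pP_{0j})+\frac{\gamma}{2d}.
\end{equation}
Iterating yields $P_{1j}\leq p+\gamma/2\leq2/L$, and hence $\sum_jP_{0j}\geq1-2d/L\geq3/4$. It also yields $P_{10}\geq(1-\gamma)^dp\sum_jP_{0j}$. Since $(1-\gamma)^{d+1}\geq3/4$, we find $\kappa\geq(3/4)^2/(16L)\geq1/(32L)$.

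The state $\rho^*_k$ commutes with $Z$ on the data qubit, so the term $X\otimes\Pi_0$ in $B$ has zero expectation. Let $\mu_k$ be the flag-$0$ block of $\mathrm{Tr}_{\mathrm{data}}[Z\rho^*_k]$, so that $\mathrm{Tr}[B\rho_k^*]=\mathrm{Tr}[O_L\mu_k]$. The flag--clock marginal remains $\tau$, and the maximally mixed state has no data polarization. Equation~\eqref{eq:Psi} therefore gives
\begin{equation}
\mu_k=\lambda U_{\mathrm c}\mu_{k-1}U_{\mathrm c}^\dagger+(1-\gamma)P_{10}\beta_k\dyad{\psi_0},
\end{equation}
with $\mu_{-k_0}=0$. Solving this recursion and using Eq.~\eqref{eq:clock}, we obtain
\begin{equation}
\mathrm{Tr}[B\rho^*_k]=\kappa\sum_{l\geq0}\lambda^{lQ}\beta_{k-L-lQ}.
\end{equation}
By Eq.~\eqref{eq:lambda}, the terms with $l\geq1$ contribute at most $\kappa\lambda^Q/(1-\lambda^Q)\leq\kappa\delta/4$ in absolute value.
\end{proof}

The restarts also erase perturbations on the time scale $L$.

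\begin{lemma}
\label{lem:mixing}
For every traceless Hermitian operator $\Delta$ and all $\beta_1,\dots,\beta_L\in[-1,1]$,
\begin{equation}
\norm{\Psi_{\beta_L}\circ\dots\circ\Psi_{\beta_1}(\Delta)}_1\leq\frac{31}{32}\norm{\Delta}_1.
\end{equation}
\end{lemma}

\begin{proof}
We show that all output states share a common positive part. First let $\gamma=0$. The flag--clock populations follow a classical Markov chain. The state $(0,j)$ moves to $(1,j)$ with probability $p$ and otherwise stays. From $(1,j)$, the restart $A_3$ occurs exactly $j+1$ steps later.

From any initial state, the chain is in some state $(0,j)$ at a first time $t_0\leq d$. Fix $t$ with $2d<t\leq L$. A restart occurs at step $t$ if the chain leaves $(0,j)$ after exactly $t-t_0-j-1\geq1$ further steps. This has probability at least $p(1-p)^t$. With probability $(1-p)^{L-t}$, only $A_0$ acts afterward. The memory then ends in
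\begin{equation}
\chi_t=\frac{I+\beta_tZ}{2}\otimes\dyad0\otimes\dyad{\psi_{L-t}},
\end{equation}
regardless of its initial state. These events are disjoint for different $t$.

For $\gamma>0$, we keep only the branch without depolarization, which has weight $(1-\gamma)^L$. Every density matrix $\rho$ thus satisfies
\begin{equation}
\Psi_{\beta_L}\circ\dots\circ\Psi_{\beta_1}(\rho)\geq p\lambda^L\sum_{t=2d+1}^L\chi_t.
\end{equation}
The right-hand side has trace at least $(L-2d)/(16L)>1/32$. We apply this inequality to the normalized positive and negative parts of $\Delta$. The common part cancels in their difference, which proves the claim.
\end{proof}

\subsection{Fluctuation of measurement results}
We now return to the monitored, finite ensemble. Let $\bar\rho_k$ be the average of the $M$ conditional memory states after step $k$. Let $\mathbb E_{k-1}$ denote expectation conditioned on all earlier readings. Under this conditioning, $\beta_k$ is fixed and the copies are independent. The mean state $\mathbb E_{k-1}\bar\rho_k$ differs from $\Psi_{\beta_k}(\bar\rho_{k-1})$ only by the averaged back-action, so
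\begin{equation}
\label{eq:dephasing}
\norm{\mathbb E_{k-1}\bar\rho_k-\Psi_{\beta_k}(\bar\rho_{k-1})}_1\leq Ng^2/2=\nu/4.
\end{equation}

Consider the fluctuation $\xi_k=\bar\rho_k-\mathbb E_{k-1}\bar\rho_k$. Independence gives $\mathbb E_{k-1}\norm{\xi_k}_2^2\leq1/M$ in the Hilbert--Schmidt norm. The memory has dimension $4d$, so $\mathbb E_{k-1}\norm{\xi_k}_1\leq\sqrt{4d/M}$, which is at most $\nu/4$ for $M\geq64d/\nu^2$. Changing the readings of one copy changes $\norm{\xi_k}_1$ by at most $2/M$. The bounded-differences inequality~\cite{boucheron2013} then bounds the probability of exceeding the mean by $\epsilon$ by $e^{-M\epsilon^2/2}$. Hence
\begin{equation}
\label{eq:bad1}
\Pr\big[\norm{\xi_k}_1>\nu/2\big]\leq e^{-M\nu^2/32}.
\end{equation}
Each centered reading $o/g$ is sub-Gaussian with variance parameter $1+g^{-2}\leq2g^{-2}$. For $i=0,\dots,r$, it follows that
\begin{equation}
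\label{eq:bad2}
\Pr\Big[\abs{z^i_k-\mathbb E_{k-1}z^i_k}>\frac{\delta}{128L}\Big]\leq2e^{-Mg^2\delta^2/(2^{16}L^2)}.
\end{equation}

We call a step \emph{typical} if none of the deviations in Eqs.~\eqref{eq:bad1} and \eqref{eq:bad2} occurs. Both probabilities decay as $\exp[-\Omega(M/NL^4)]$, while $64d/\nu^2=O(L^{9/2})$ and $N\ln k_0=O(\sqrt L)$. For sufficiently large $\alpha$, Eq.~\eqref{eq:M} and a union bound show that all $k_0+T$ steps are typical with probability at least $1-\eta$.

On this event, we drive the reference trajectory in Eq.~\eqref{eq:reference} with the realized values $\beta_k$. This is legitimate because both lemmas hold for every sequence. The difference $\Delta_k=\bar\rho_k-\rho^*_k$ satisfies
\begin{equation}
\label{eq:error}
\Delta_k=\Psi_{\beta_k}(\Delta_{k-1})+\zeta_k,\qquad\norm{\zeta_k}_1\leq\nu,
\end{equation}
where $\zeta_k$ is traceless and Hermitian. Channels do not increase the trace norm, so Lemma~\ref{lem:mixing} gives, for $k\geq0$,
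\begin{equation}
\label{eq:Delta}
\norm{\Delta_k}_1\leq2\Big(\frac{31}{32}\Big)^{k_0/L}+32L\nu\leq\frac{\delta}{128L}\leq\frac{\kappa\delta}4.
\end{equation}
The mean signal of the data qubit is
\begin{equation}
\mathbb E_{k-1}z^0_k=\mathrm{Tr}[B\rho^*_k]+\mathrm{Tr}[B\Psi_{\beta_k}(\Delta_{k-1})].
\end{equation}
Lemma~\ref{lem:signal}, Eq.~\eqref{eq:Delta}, and the threshold in Eq.~\eqref{eq:bad2} each contribute an error of at most $\kappa\delta/4$. For $k\geq1$, we conclude that
\begin{equation}
\label{eq:line}
\abs{z^0_k/\kappa-\beta_{k-L}}\leq3\delta/4.
\end{equation}

Equation~\eqref{eq:error} has $\nu/4$ to spare. We may therefore follow each measurement by any further single-copy channel within $\nu/4$ of the identity in diamond norm. Examples are the weak $X$ measurements of Ref.~\cite{monomi2025} at the same strength $g$, and sufficiently weak local noise.

\subsection{Feedback-induced error suppression}
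Equation~\eqref{eq:line} would allow errors to grow on each passage through the line. The feedback rotation prevents this. After $\mathrm{RY}(\theta)$ and the Hadamard gate, a feedback qubit has $\ev Z=\sin\theta$. If the intended bit is $x=\pm1$ and $\theta=\frac\pi2(x+\epsilon)$, the probability of the wrong basis state is
\begin{equation}
\label{eq:restore}
\frac{1-x\sin\theta}{2}=\sin^2\frac{\pi\epsilon}{4}\leq\epsilon^2.
\end{equation}
The sinusoidal nonlinearity identified in Ref.~\cite{monomi2025} thus squares the error. It plays the role of the restoring organ in von Neumann's multiplexing scheme~\cite{neumann1956}.

We show by induction that, if all earlier steps are typical, the polarizations of the result qubits after $U_F$ at step $k\geq1$ lie within $\delta/4$ of $(\mathbf c_k,x_k)$. For $k=1$, they are exact because $F(s_1,\cdot,\cdot)$ is constant. For $k\geq2$, the induction hypothesis, depolarization, and the statistical error give
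\begin{equation}
\label{eq:control}
\abs{z^i_{k-1}-c^i_{k-1}}\leq\frac\delta4+\gamma+\frac{\delta}{128L}\leq\delta
\end{equation}
for $i=1,\dots,r$. If $k\geq L+2$, the hypothesis at step $k-1-L$ and Eq.~\eqref{eq:line} give
\begin{equation}
\abs{z^0_{k-1}/\kappa-x_{k-1-L}}\leq\delta.
\end{equation}
If $k\leq L+1$, the line argument does not affect $F$ when the control arguments are correct. By Eqs.~\eqref{eq:gains} and \eqref{eq:restore}, the result qubits therefore hold the correct value of $F$ except with probability $(r+1)\delta^2\leq\delta/8$. Each polarization is within $\delta/4$ of its target, which closes the induction.

Equation~\eqref{eq:control} for $i=1$, applied at each step up to $T$, proves Eq.~\eqref{eq:guarantee}. For the mean squared error, $\abs{\mathbb E_{k-1}\bar y_k-y_k}$ is at most $\delta/4+\gamma\leq\delta/2$ when all earlier steps are typical, and at most $2$ otherwise. The conditional variance of $\bar y_k$ is at most $2/(g^2M)\leq\delta^2/4$ for sufficiently large $\alpha$. Hence $\mathbb E(\bar y_k-y_k)^2\leq\delta^2/2+4\eta$, and the proof of Theorem~\ref{thm:main} is complete.

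\section{\label{sec:discussion}DISCUSSION}
The bounds assign a separate role to each ingredient of the protocol. Retaining the ensemble avoids the bottleneck of FBP, through which only $N\log_2(M+1)$ bits can pass. Feedback lets information held by different copies interact during the computation, which by Theorem~\ref{thm:any} no final readout can replace. Coherence, preserved by weak measurements, raises the number of usable bits from at most about $2^N$ to order $4^N$. Related classical ideas include the use of feedback to extend the power of reservoirs~\cite{maass2007} and the distribution of a large memory over a population of small agents~\cite{chatzigiannakis2010}. Here, the copies communicate only through a constant number of noisy averages.

The results have several limitations. First, $U_{\mathrm{res}}$ is engineered, the inputs are discrete, and feedback acts on freshly reset qubits with calibrated gains. We do not prove a separation for the random Ising reservoirs or the benchmarks simulated in Ref.~\cite{monomi2025}. The dependence of $U_{\mathrm{res}}$ on the task is inessential, since the truth table of $F$ can be loaded into a constant number of extra work qubits. Second, the saving concerns the number of qubits per copy. The total $NM$ exceeds $L$, and no advantage over a classical computer with $L$ bits is claimed. Third, Theorem~\ref{thm:noise} concerns the noise in Eq.~\eqref{eq:noise}, so it does not settle the question of Ref.~\cite{baumann2026} for local noise of fixed strength.

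Counting qubits per copy is natural for platforms such as nuclear magnetic resonance, where molecules are abundant but each contains few controllable spins. Our constants and the exponent in Eq.~\eqref{eq:M} have not been optimized, and they should not be read as experimental requirements.

\section{\label{sec:conclusion}CONCLUSION}
In this study, we determined how much the combination of weak measurements and feedback can reduce the size of an ensemble reservoir. A reservoir of $\frac12\log_2L+O(1)$ qubits emulates any finite controller coupled to an $L$-bit delay line, for a time exponential in $M/L^{9/2}$. On explicit tasks, RSP, OLP, and FBP require exponentially more qubits. The construction is optimal to leading order in qubit number, and up to logarithmic factors in its tolerance of depolarizing noise. In particular, the accumulation of errors observed numerically is not intrinsic to feedback.

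Two questions remain open. One is the smallest ensemble that permits the optimal qubit number. The other is whether a comparable advantage arises for generic Hamiltonians when only the feedback and readout weights are trained.

\appendix*
\section{\label{sec:appendix}Derivation of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We cut the input after the key, as in lower bounds for quantum automata~\cite{nayak1999}, and use a spectral rank argument of the kind familiar from communication complexity~\cite{forster2002}. Let $v$ label the $J$ equally likely continuations of $\mathsf S\,u\,\mathsf E$. Define the $2^L\times J$ matrices
\begin{equation}
Y_{uv}=y(u,v),\qquad D_{uv}=\mathbb E[\bar y\mid u,v]-\mathbb E\bar y.
\end{equation}
We first show that $\mathrm{rank}\,D\leq R$. In each case, $D_{uv}$ is a $v$-dependent linear functional of a $u$-dependent state at the cut. Constants are included because states are normalized. It suffices to bound the dimension of a space containing these states.

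Without feedback, the copies have a common state $\rho_u$. The expectation of a degree-$q$ polynomial involves at most $q$ copies at a time, so it is linear in $\rho_u^{\otimes q}$, which lies in a space of dimension $4^{qN}$. For FBP, the state is a probability distribution over at most $(M+1)^N$ feedback vectors. For a projective protocol, it is a distribution over at most $(M+1)^{2^N}$ histograms of outcomes. For general feedback, we cut immediately before the measurement at step $L+2$, when the previous signal has already been used. The ensemble state, averaged over earlier outcomes, is permutation invariant. Such operators form a space of dimension
\begin{equation}
\binom{M+4^N-1}{M}\leq(M+1)^{4^N}.
\end{equation}

For the inner-product task, $YY^\top=JI$ and $\sigma^2(y)=1-4^{-L}$. For the matching task, write $u=(a,b)$, so that $y=(-1)^{f(a)+b}$. Rows with different $a$ are orthogonal, and the two rows with the same $a$ are opposite. Thus $\norm Y^2=2J$ and $\sigma^2(y)=1$. In both cases, the operator norm obeys $\norm Y^2\leq2J\sigma^2(y)$. Conditional averaging cannot increase variance, so $\norm D_2^2\leq2^LJ\sigma^2(\bar y)$. Using $\norm D_1\leq\sqrt R\norm D_2$, we obtain
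\begin{align}
\mathrm{cov}^2(y,\bar y)&=\frac{(\mathrm{Tr}[Y^\top D])^2}{(2^LJ)^2}
\leq\frac{R\norm Y^2\norm D_2^2}{(2^LJ)^2}\nonumber\\
&\leq2^{1-L}R\,\sigma^2(y)\sigma^2(\bar y),
\end{align}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We use a covering argument in the spirit of Rabin's theorem on probabilistic automata~\cite{rabin1963}, applied to channels instead of states. Since $y$ is an unbiased sign, the Cauchy--Schwarz inequality gives
\begin{equation}
C\leq\mathbb E\big[\mathbb E[y\mid\bar y]^2\big]\leq\mathbb E\big|\mathbb E[y\mid\bar y]\big|=\mathbb E[y\hat y],
\end{equation}
where $\hat y$ is the sign of $\mathbb E[y\mid\bar y]$. The mean of $\hat y$ is the expectation of a fixed ensemble observable $A$ with $\norm A\leq1$.

Let $\Omega_{a,b}$ be the ensemble state after the key $u=(a,b)$. Without feedback, the remaining inputs apply $\Lambda_f^{\otimes M}$, where the $N$-qubit channel $\Lambda_f$ does not depend on the key. For any channel $\Lambda$, define
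\begin{equation}
h_\Lambda(a)=\tfrac12\mathrm{Tr}\big[A\Lambda^{\otimes M}(\Omega_{a,0}-\Omega_{a,1})\big]\in[-1,1].
\end{equation}
Then $\mathbb E[y\hat y]=\mathbb E_fK^{-1}\sum_a(-1)^{f(a)}h_{\Lambda_f}(a)$.

Channels lie in the diamond-norm unit ball of a real space of dimension $16^N$. For $0<\epsilon\leq1$, comparison of volumes shows that a maximal $\epsilon$-separated set $\mathcal N$ of channels has at most $(3/\epsilon)^{16^N}$ elements. Every channel is within $\epsilon$ of an element of $\mathcal N$, and their $M$-th tensor powers differ by at most $M\epsilon$. Hence
\begin{equation}
C\leq M\epsilon+\mathbb E_f\max_{\Lambda\in\mathcal N}\frac1K\sum_a(-1)^{f(a)}h_\Lambda(a).
\end{equation}
For fixed $\Lambda$, the average over $a$ is centered and sub-Gaussian with variance parameter $1/K$. The expected maximum of $\abs{\mathcal N}$ such variables is at most $\sqrt{2\ln\abs{\mathcal N}/K}$~\cite{boucheron2013}. Choosing $\epsilon=1/(M\sqrt K)$ gives Eq.~\eqref{eq:any}.
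\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Number the steps after the key from $1$. We realize Eq.~\eqref{eq:noise} by replacing each copy with a maximally mixed one, independently with probability $\gamma$ at each step. The pattern of replacements is independent of $u$, so conditioning on it cannot decrease $I(u:\mathcal Y)$. Patterns that leave some copy unreplaced for $t$ steps have probability at most $M(1-\gamma)^t$, and each carries at most $L$ bits. This gives the second term of Eq.~\eqref{eq:info}.

Fix any other pattern. Call a copy old until its first replacement, and new afterward. Let $\mathbf a_k,\mathbf b_k\in\mathbb R^N$ be the sums of the pointer readings of the old and new copies at step $k$, and let $\mathcal T_k$ collect these sums through step $k$. The two groups influence each other only through $\mathbf z_k=(\mathbf a_k+\mathbf b_k)/(gM)$, and new copies start independently of $u$. Given $\mathcal T_{k-1}$, the vector $\mathbf b_k$ is therefore independent of $(u,\mathbf a_k)$. All copies are new after step $t$, so $\mathcal Y$ is independent of $u$ given $\mathcal T_t$. The chain rule yields
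\begin{equation}
I(u:\mathcal Y)\leq\sum_{k=1}^tI(u:\mathbf a_k\mid\mathcal T_{k-1}).
\end{equation}
By Eq.~\eqref{eq:kraus}, given $u$ and $\mathcal T_{k-1}$, the vector $\mathbf a_k$ is distributed as $g\mathbf n_k$ plus independent Gaussian noise whose law is fixed by the pattern. Here, $\mathbf n_k$ contains the sums of the projective outcomes of the old copies and takes at most $(M+1)^N$ values. By data processing, each term is at most $N\log_2(M+1)$. Without feedback, the new copies never depend on $u$, and these patterns contribute nothing.
\end{proof}

\end{document}
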